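# Matching $h\to b\bar b$ at NLO in SMEFT to an all-order cascade of bottom-mass double logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contribution of the Higgs-gluon operator to $h\to b\bar b$ in Standard Model Effective Field Theory (SMEFT) contains double logarithms of $m_H/m_b$. Existing parton-shower matchings miss them beyond lowest order. We resum them to all orders, with full colour and differentially in the $b$-quark momenta. The result is a cascade in which a flavour mismatch between two interfering amplitudes passes to ever softer partons. We formulate it as a Monte Carlo algorithm and match it to the NLO+PS calculation without loss of NLO accuracy. For the total rate we solve the cascade in closed form. The solution reproduces the known leading logarithms through four loops, including the recently observed departure from the form-factor resummation, and predicts all higher ones. We also resum the $b$-tagged rates and the double-tagged thrust distribution.

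## 1 Introduction

The decay $h\to b\bar b$ is known at next-to-leading order (NLO) in dimension-six SMEFT [2–4]. Maskos, Pecjak, Rahaman and Schönherr [1] recently turned the QCD and virtual weak corrections into an event generator, using the MC@NLO method [5] with massive $b$ quarks. The QCD terms in their calculation fall into three classes:

1. rescalings of the Standard Model (SM) Yukawa vertex, which radiate as in the SM;
2. the dipole term $C_{bG}$, whose rate has no double logarithm;
3. the term from $Q_{HG}=H^\dagger H\,G^A_{\mu\nu}G^{A\mu\nu}$, whose rate grows as $\alpha_sL^2$, with $L=\ln(m_H^2/m_b^2)$.

The third class has corrections of relative order $(\alpha_sL^2)^n$. A unitary shower cannot generate them, so for $C_{HG}$ the matching of [1] is not accurate at leading-logarithmic level. The NNLO+PS generator of Haisch et al. [6] omits $Q_{HG}$, and its authors note that neither the resummation of these logarithms nor their treatment in a matched calculation was known.

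The same interference occurs in the SM, where a top loop induces the Higgs-gluon vertex [7]. Its three-loop leading logarithm [8] coincides with that of the Higgs-gluon form factor, which Liu and Penin resummed [11]. However, Chen, Chen, Guan and Niggetiedt [9] have now computed the four-loop rate and found that the coincidence fails for the non-Abelian terms. To our knowledge no all-order result for the rate is available.

In this paper we derive that result and extend the matching of [1] to include it. We build on the treatment of soft quarks in amplitudes [10–12], on the Abelian analysis of $gg\to hg$ by Melnikov and Penin [13], and on colour coherence [16]. Soft-quark ladders dressed with Sudakov factors are familiar from Regge amplitudes [14] and exclusive form factors [15]. The new ingredient is a ladder whose real rungs are quarks in one amplitude and gluons in the other.

We work in the usual double-logarithmic (DL) approximation, with fixed coupling and strongly ordered emissions. We do not claim a factorisation theorem beyond it. All results are analytic, and the algorithm has not been implemented in a program.

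The cascade is derived in Sec. 2 and matched in Sec. 3. Rates, distributions and comparisons with fixed-order calculations follow in Sec. 4, and we conclude in Sec. 5.

## 2 $h\to b\bar b$ at double-logarithmic accuracy in SMEFT

The term linear in $C_{HG}$ is the interference of an amplitude $A_Y$, in which the Higgs boson couples through the Yukawa vertex, with an amplitude $A_G$, in which it couples through $Q_{HG}$. We define

$$
\bar\alpha=\frac{\alpha_s}{2\pi},\qquad \gamma=\bar\alpha\,C_F,\qquad
N=\frac{C_F\alpha_s}{\pi}\,v^2C_{HG}\,\Gamma^{(4,0)},
\tag{2.1}
$$

where $\Gamma^{(4,0)}$ is the SM Born rate. DL accuracy means keeping all terms $NL^2(\alpha_sL^2)^n$. We write $s_{ij}=2p_i\cdot p_j$.

### 2.1 Lowest order

At the hard vertex $A_Y$ produces $b\bar b$ and $A_G$ produces $gg$. We call a line whose flavour differs between the two amplitudes a *leg*, and any other parton *matched*. Listing flavours as $(A_Y|A_G)$, we start with a leg $(b|g)$ on side 1 and a leg $(\bar b|g)$ on side 2.

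A leg becomes matched by a *conversion*, in which it emits or absorbs a soft quark in one amplitude. The parton left behind has the flavour that the leg has in the other amplitude. We assign $\sigma=+1$ to a conversion in $A_Y$ and $\sigma=-1$ to one in $A_G$.

Let $n_1,n_2$ be the initial leg momenta, so that $2n_1\cdot n_2=m_H^2$. We parametrise a soft momentum as

$$
k=e^{-\eta}n_1+e^{-\xi}n_2+k_\perp,\qquad |k_\perp|^2=m_H^2e^{-\eta-\xi}.
\tag{2.2}
$$

Thus $\xi$ is the logarithmic formation time along side 1, and $\eta$ that along side 2.

In the simplest history both legs convert and are joined by one soft quark of momentum $l$. We call this step the *closing*. For legs with momenta $p_1,p_2$ it involves

$$
\int\frac{d^3l}{E_l}\,\frac{\bar\chi_2(\not l+m_b)\chi_1}{s_{1l}\,s_{2l}}
\;\propto\;\frac{m_b\,\bar\chi_2\chi_1}{s_{12}}\int d\eta_F\,d\xi_F .
\tag{2.3}
$$

Here $\not p_1\chi_1=\bar\chi_2\not p_2=0$, and $F=(\eta_F,\xi_F)$ are the coordinates of $l$. The term $\not l$ drops out because it integrates to a combination of $\not p_1$ and $\not p_2$. The condition $l_\perp>m_b$ restricts $F$ to the triangle $\Delta=\{\eta,\xi>0,\ \eta+\xi<L\}$.

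The four choices of $(\sigma_1,\sigma_2)$ differ only in sign. Indeed, the conversions are Hermitian eikonal interactions integrated along the rays $t_1p_1$ and $t_2p_2$, with $t_i>0$. Each comes with a factor $-i$ in the amplitude and $+i$ in the conjugate amplitude. Points on the two rays are spacelike separated, so the Feynman, anti-Feynman and cut propagators between them coincide.

The normalisation follows from the three-body matrix element in Appendix A of [1]. For a soft $b$ quark, $K_3^{(6,1)}\to32\,C_{HG}\,m_H^4/(s_{b\bar b}s_{bg})$, which gives $2N\,d\eta_F\,d\xi_F$. Hence

$$
d\Gamma=-2N\,\sigma_1\sigma_2\;d\eta_F\,d\xi_F .
\tag{2.4}
$$

The soft quark is real if $\sigma_1\sigma_2=-1$ and virtual otherwise. Eq. (2.4) gives $-NL^2$ for the two-body final state $b\bar b$ and $+2NL^2$ for $b\bar bg$, in agreement with [1, 2]. It gives $-NL^2$ for $gg$.

### 2.2 Soft-quark rungs

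Now add a parton of small energy $E$. Its phase space is $E\,dE$, and an amplitude scales as $E^{-1}$ for a gluon and $E^{-1/2}$ for a quark. There are three cases.

- The parton is a gluon in both amplitudes. This gives $dE/E$ and is treated in Sec. 2.3.
- It is a quark in both. There is then no soft logarithm.
- It is a quark in one amplitude and a gluon in the other. If the quark came from the conversion of a leg, the new parton replaces that leg. The closing factor (2.3) scales as $s_{12}^{-1/2}\propto E^{-1/2}$, so we again obtain $dE/E$.

We call an emission of the third kind a *rung*. The same emission from a matched parton would create two more legs and cost another power of $m_b$. Hard-collinear splittings, $g\to q\bar q$ and the running of $\alpha_s$ all give fewer than two logarithms per power of $\alpha_s$. The DL terms therefore consist of rungs, matched soft gluons and one closing.

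**Kinematic weight.** Let leg 1 convert in the amplitude $X$, emitting a fermion of momentum $k$. In the other amplitude, $X'$, the momentum $k$ is carried by a gluon. Suppose first that the new leg is closed in $X$, by turning into that gluon and emitting $l$. The fermion line is modified as

$$
\frac{\bar u(l)\,\chi_1}{s_{1l}}\;\longrightarrow\;
g_s\,T_f^e\,\frac{\bar u(l)\not\varepsilon^{*}\not k\,\chi_1}{s_{kl}\,s_{1k}},
\tag{2.5}
$$

where $T_f$ is the colour charge of the fermion. This form requires $s_{1l}\ll s_{1k}$ and $s_{2l}\ll s_{2k}$, that is, $\xi_l>\xi_k$ and $\eta_l>\eta_k$.

In $X'$ the gluon is emitted by the current $g_sJ$, where $J=\sum_rT_r\,p_r/(p_r\cdot k)$ runs over the harder partons. Since $J\cdot k=0$, the polarisation sum replaces $\not\varepsilon^{*}\not k$ by $\not k\not J$. In spinor notation each term of $J$ contributes

$$
\frac{\bar\chi_2\not k\not p_r\,\chi_1}{p_r\cdot k}
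=2\,\bar\chi_2\chi_1\,\frac{\langle 2k\rangle\langle r1\rangle}{\langle 21\rangle\langle rk\rangle}.
\tag{2.6}
$$

Measure rapidity along the axis $(p_1,p_2)$. The last ratio tends to 0 when $r$ lies well on side 1 of $k$, and to 1 when it lies well on side 2. Its $1/\theta$ singularity at $k\parallel p_r$ is integrable and gives no logarithm. Colour conservation then yields

$$
\bar\chi_2\not k\not J\,\chi_1=-2\,T_{X'}\,\bar\chi_2\chi_1 ,
\tag{2.7}
$$

where $T_{X'}$ is the total charge, in $X'$, of the cluster of partons on side 1 of $k$.

The integral over $l$ now gives $1/s_{k2}$ in place of $1/s_{12}$. Using $d^3k/(16\pi^3E_k)=ds_{1k}\,ds_{k2}/(16\pi^2s_{12})$, the rung multiplies (2.4) by

$$
-2g_s^2\;T_f\cdot T_{X'}\,\frac{s_{12}}{s_{1k}s_{k2}}\,\frac{d^3k}{16\pi^3E_k}
=\bar\alpha\,c\;d\eta\,d\xi,\qquad c=-T_f\cdot T_{X'} .
\tag{2.8}
$$

Closing the new leg in $X'$ instead reverses the sign, by the argument of Sec. 2.1. The factor $\sigma_1$ in (2.4) thus refers to the last conversion on side 1, whichever amplitude the rung was emitted in.

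The spinor $\not k\not J\chi_1$ is annihilated by $\not k$, so it plays the role of $\chi_1$ for the new leg and the step can be iterated. To keep the coordinates (2.2), we replace $n_1$ by $e^{\eta}k$ after the rung. This preserves $2n_1\cdot n_2=m_H^2$ and the form of the triangle $\Delta$. Rungs on side 2 are the mirror image, with $n_2\to e^\xi k$.

**Colour weight.** Cut the event at any rapidity between the two legs. We claim that the partons on side 1 of the cut form a triplet or antitriplet in one amplitude and an octet in the other.

This holds initially, and a rung on side 1 preserves it. Along the new axis $(k,p_2)$, the old side-1 cluster sits at a single rapidity. A cut on side 1 of that cluster isolates $k$, which is a fermion in $X$ and a gluon in $X'$. Any other cut isolates a set of partons on side 2. The emission acts on that set only through its total charge, which leaves its representation unchanged.

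In $X$, the cluster and the emitted fermion together carry the charge $T_X=T_{X'}+T_f$. Hence $c=(C_F+T_{X'}^2-T_X^2)/2$, or

$$
c=\begin{cases}
C_A/2 & \text{if the cluster left behind has zero net }b\text{-number},\\[2pt]
C_F-C_A/2 & \text{otherwise}.
\end{cases}
\tag{2.9}
$$

The cluster includes the parent leg after its conversion. No large-$N_c$ approximation has been made.

### 2.3 Soft gluons and the all-order rate

By coherence, a soft matched gluon couples to the total charge of the cluster within its emission angle. Let this charge be $T_Y$ in $A_Y$ and $T_G$ in $A_G$. The real emission and the two virtual corrections add up to

$$
\bar\alpha\left(2\,T_Y\cdot T_G-T_Y^2-T_G^2\right)d\eta\,d\xi
=-\bar\alpha\,(T_Y-T_G)^2\,d\eta\,d\xi .
\tag{2.10}
$$

If the cluster contains only matched partons, (2.10) vanishes. Rungs emitted at wider angles do not spoil this cancellation, because they couple to the total charge of a larger cluster, which the gluon emission conserves.

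If the cluster contains one leg, $T_Y-T_G$ is the charge of the fermion that the leg eventually emits. Then $(T_Y-T_G)^2=C_F$, and the real-emission part of (2.10) is $\bar\alpha C_A$.

It remains to find where a gluon $k$ sees a leg. Attaching it to line 1 before and after a conversion that emits $q$ gives the denominators

$$
\frac{1}{(s_{1k}+s_{1q})\,s_{1q}}\qquad\text{and}\qquad\frac{1}{(s_{1k}+s_{1q})\,s_{1k}} .
\tag{2.11}
$$

For $\xi<\xi_q$ the first is the eikonal attachment, and the gluon sees the unconverted leg. For $\xi>\xi_q$ there are two possibilities. If $\eta>\eta_q$, the gluon is softer than $q$ and sees it as the new leg. If $\eta<\eta_q$, it is emitted at a smaller angle than $q$ and sees only matched partons. The closing acts as a conversion on both sides, and no leg survives it.

Label the rungs on side 1 by $i$ and those on side 2 by $j$. The gluon therefore sees the legs exactly in the region

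$$
D=[0,\eta_F]\times[0,\xi_F]\;\setminus\;
\Big(\bigcup_i\{\eta<\eta_i,\ \xi>\xi_i\}\;\cup\;\bigcup_j\{\eta>\eta_j,\ \xi<\xi_j\}\Big).
\tag{2.12}
$$

Rungs are themselves emitted from the legs and obey the same ordering, so each must lie in $D$. The rungs on each side then increase in both variables, forming two staircases that do not cross. Two rungs on opposite sides that are not ordered in both variables lie in opposite collinear cones, where they factorise independently. The area between the staircases is

$$
|D|=\eta_F\xi_F-\sum_i(\eta_i-\eta_{i-1})(\xi_F-\xi_i)-\sum_j(\xi_j-\xi_{j-1})(\eta_F-\eta_j),
\tag{2.13}
$$

with $\eta_0=\xi_0=0$. All of $D$ has $k_\perp>m_b$, so the massless approximation holds there.

Summing over matched gluons, softest first, exponentiates (2.10), since it is a pure number. We obtain our main result,

$$
\boxed{\;\Gamma^{\rm DL}[O]=-2N\sum_{\rm histories}\sigma_1\sigma_2\int_\Delta d\eta_F\,d\xi_F
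\left[\prod_{r=1}^{n}\int\bar\alpha\,c_r\,d\eta_r\,d\xi_r\right]\Theta\;e^{-\gamma|D|}\;O\;}
\tag{2.14}
$$

A history specifies the number of rungs on each side, the amplitude in which each is emitted, and $\sigma_1,\sigma_2$. Rungs on each side are ordered, and $\Theta$ requires all of them to lie in $D$.

The observable $O$ must be inclusive over gluons. It may depend on the flavours of the $b$ and $\bar b$ quarks and on the logarithms of their energies and pairwise invariants. Examples are $\ln x_b$, with $x_b=2E_b/m_H$, and $\ln m_{b\bar b}$ for the hardest pair. Logarithms of $1-x_b$ resolve gluons and are outside this class.

## 3 Implementation

### 3.1 Event generation

The terms of (2.14) beyond lowest order can be sampled as follows.

1. Draw $F$ uniformly in $\Delta$, and draw $\sigma_1,\sigma_2=\pm1$ with equal probabilities.
2. Draw $n$ from a Poisson distribution with mean $\bar n=2\gamma\eta_F\xi_F$. Place $n$ points uniformly in $[0,\eta_F]\times[0,\xi_F]$, and assign each a side and an amplitude with equal probabilities. If any point lies outside $D$, give the event zero weight.
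3. Process the points in order of increasing $\eta+\xi$, building each momentum from (2.2) with uniform azimuth. Take $n_1$ from the last side-1 rung with smaller $\xi$ and $n_2$ from the last side-2 rung with smaller $\eta$, using the initial vectors if there is none. Convert the parent and read off $c_r$ from (2.9).
4. Convert the last two legs according to $\sigma_1,\sigma_2$. If $\sigma_1\sigma_2=-1$, add a quark at $F$ whose flavour restores zero net $b$-number. Discard events without $b$ quarks.
5. Put the quarks on their mass shell, boost to the rest frame and rescale the three-momenta to total energy $m_H$. This changes the invariants only by factors of order one.

The event weight is

$$
w=-4NL^2\,\sigma_1\sigma_2\;e^{\bar n}\left[e^{-\gamma|D|}\prod_{r=1}^n\frac{2c_r}{C_F}-\delta_{n0}\right].
\tag{3.1}
$$

To verify it, note that step 1 has density $1/(2L^2)$ for each choice of signs. Step 2 has density $e^{-\bar n}\prod_r(\gamma/2)\,d\eta_r\,d\xi_r$ for each choice of sides and amplitudes. Multiplying by (3.1) gives

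$$
\langle w\,O\rangle=\Gamma^{\rm DL}[O]-\Gamma^{\rm DL}_{\rm LO}[O],
\tag{3.2}
$$

where $\Gamma^{\rm DL}_{\rm LO}$ is the lowest-order term (2.4). The variance is finite, since $|2c_r/C_F|\le9/4$ and $n$ is Poisson distributed.

### 3.2 Parton shower matching

We add these events to the MC@NLO sample of [1] and shower both,

$$
\Gamma^{\rm NLO+DL}[O]=\Gamma^{\rm MC@NLO}[O]+\langle w\,O\rangle .
\tag{3.3}
$$

The new term starts at $O(\alpha_s^2C_{HG})$. The NLO accuracy of [1], including its exact $m_b$ dependence and its weak corrections, is therefore retained for every infrared-safe observable.

For the observables of Sec. 2.3, a unitary coherent shower has no effect at DL accuracy. Soft gluons leave flavours and logarithmic kinematics unchanged, while hard-collinear splittings and $g\to b\bar b$ are subleading. The $C_{HG}$ part of $\Gamma^{\rm MC@NLO}$ thus reduces to $\Gamma^{\rm DL}_{\rm LO}$, and (3.3) reduces to (2.14).

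The additional sample is linear in $C_{HG}$ and need be generated only once. It can be attached to a production sample exactly as in [1].

## 4 Results

### 4.1 Total decay rate

Neither $c_r$ nor $D$ depends on $\sigma_1$ or $\sigma_2$. The sum of (2.14) over all final states therefore vanishes, as the absence of mass singularities in the hadronic width requires. The rate $\Gamma_b$ into states containing $b$ quarks is minus the rate into states without them.

States without $b$ quarks arise only when every conversion takes place in $A_Y$. All rungs then have $c=C_A/2$. Appendix A sums these histories exactly, with the result

$$
\boxed{\;\Gamma_b=\frac{2N}{\gamma}\int\frac{d\omega}{2\pi i}\,\frac{e^{\omega L}}{\omega}\,
\frac{U(1-\nu,1,\omega^2/\gamma)}{U(-\nu,1,\omega^2/\gamma)},\qquad \nu=\frac{C_A}{2C_F}\;}
\tag{4.1}
$$

Here $U$ is Tricomi's confluent hypergeometric function, and the contour runs to the right of all singularities. Expanding in the coupling gives

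$$
\Gamma_b=2N\sum_{n\ge0}d_n\,\frac{\bar\alpha^nL^{2n+2}}{(2n+2)!},\qquad
\sum_{n\ge0}d_nt^n=\frac{\sum_n(1-\nu)_n^2\,(-C_Ft)^n/n!}{\sum_n(-\nu)_n^2\,(-C_Ft)^n/n!},
\tag{4.2}
$$

where $(x)_n$ is the rising factorial and the second equation is one of formal power series. With $y=\alpha_sL^2/(4\pi)$, the first terms are

$$
\begin{aligned}
\frac{\Gamma_b}{NL^2}=1&+y\,\frac{C_A-C_F}{6}
+y^2\left(\frac{C_A^2}{72}-\frac{C_AC_F}{30}+\frac{C_F^2}{45}\right)\\
&+y^3\left(\frac{C_A^3}{1440}-\frac{29\,C_A^2C_F}{10080}+\frac{11\,C_AC_F^2}{2520}-\frac{C_F^3}{420}\right)\\
&+y^4\left(\frac{C_A^4}{43200}-\frac{13\,C_A^3C_F}{90720}+\frac{11\,C_A^2C_F^2}{30240}-\frac{C_AC_F^3}{2268}+\frac{C_F^4}{4725}\right)+\dots
\end{aligned}
\tag{4.3}
$$

The term of order $y$ agrees with the three-loop result [8]. All three colour structures at order $y^2$ agree with the four-loop result, Eq. (3.2) of [9]. Only the lowest-order matrix element was used as input, so these are independent tests of (2.14). The terms from $y^3$ onwards are new, and apply equally to the top-bottom interference in the SM.

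The form factor is resummed by $g\big((C_A-C_F)y\big)$ [11], where

$$
g(z)=\sum_{n\ge0}\frac{2^{n+1}\,n!}{(2n+2)!}\,z^n .
\tag{4.4}
$$

For $C_A=0$, Eq. (4.2) gives $d_n=n!\,(-C_F)^n$ and hence $\Gamma_b=NL^2g(-C_Fy)$. The agreement of the Abelian terms observed in [9] thus holds to all orders.

The non-Abelian terms behave differently. At leading colour $\nu=1$, and $U(0,1,z)=1$ and $U(-1,1,z)=z-1$ give

$$
\Gamma_b\big|_{N_c\to\infty}=\frac{2N}{\gamma}\left[\cosh\left(\sqrt{\gamma}\,L\right)-1\right].
\tag{4.5}
$$

This grows as a power of $m_H/m_b$, whereas the form-factor function grows exponentially in $L^2$.

Appendix B gives a further, differential check. Rungs emitted in $A_G$ enter none of these checks. They could be tested through the rate into four $b$ quarks. At its lowest order this comes from one such rung, on either side, followed by a real closing quark, and (2.14) predicts

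$$
\Gamma_{4b}=NL^2\,(2C_F-C_A)\,\frac{y}{6}.
$$

### 4.2 Tagged rates and distributions in the Higgs rest frame

Call a $b$ or $\bar b$ quark tagged if it carries more than a fixed fraction of the energy $m_H/2$. At DL accuracy only the two original legs can be tagged.

If a side has a rung, its tag is fixed by the first conversion, and the sum over the last sign on that side vanishes. Only histories without rungs survive, for which $|D|=\eta_F\xi_F$. The rates with two, one and no tags, all restricted to events containing $b$ quarks, are therefore

$$
\Gamma_2=-NL^2g(-C_Fy),\qquad
\Gamma_1=2NL^2g(-C_Fy),\qquad
\Gamma_0=\Gamma_b-NL^2g(-C_Fy).
\tag{4.6}
$$

The double logarithms in the double-tagged rate have the opposite sign to those in the total rate. All dependence on $C_A$ comes from events with two energetic gluons and only soft $b$ quarks. These events, which make up $\Gamma_0$, are absent at DL accuracy from the matching of [1].

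A veto on gluons can be included analytically. Consider double-tagged events with thrust $T>1-e^{-\ell}$, where $\ell\le L$. This forbids real emission in the square $S=[0,\ell]^2$. Any rung lies outside $S$, and so do the closing and the gluons that resolve the final flavour on that side. Histories with rungs thus cancel as before.

For the remaining history, (2.10) gives the exponent per unit area. It is $-\bar\alpha(C_F+C_A)$ in $S\cap D$, $-2\bar\alpha C_F$ in $S\setminus D$, and $-\bar\alpha C_F$ in $D\setminus S$. The cumulative distribution is then

$$
\Gamma_2(\ell)=-2N\,e^{-2\gamma\ell^2}\int_\Delta d\eta\,d\xi\,
\exp\Big[-\gamma\,\eta\xi-\bar\alpha\,(C_A-2C_F)\min(\eta,\ell)\min(\xi,\ell)\Big].
\tag{4.7}
$$

At $\ell=0$ this returns (4.6). At $\ell=L$ the integral is proportional to $g\big((C_F-C_A)y\big)$, the function found in [11] for the gluon-mediated Higgs-quark form factor. Since thrust resolves gluons, (4.7) is a separate result and is not generated by (3.3).

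### 4.3 Numerical size

We use the inputs of [1], namely $m_H=125$ GeV, $m_b=4.5$ GeV and $\alpha_s=0.11264$. Then $L^2=44.2$ and $y=0.396$. The series (4.3) and (4.4) give the following DL contributions, in units of $v^2C_{HG}\Gamma^{(4,0)}$.

| | lowest order | all orders | added by (3.3) |
|---|---|---|---|
| $\Gamma_2$ | $-2.11$ | $-1.94$ | $+0.17$ |
| $\Gamma_1$ | $4.23$ | $3.88$ | $-0.35$ |
| $\Gamma_0$ | $0$ | $0.42$ | $+0.42$ |
| $\Gamma_b$ | $2.11$ | $2.35$ | $+0.24$ |

The matched coefficient of $C_{HG}$ in the total rate moves from the value $2.55$ of [1] to $2.79$.

At the physical mass the double logarithms are not the largest higher-order effect. In the SM, the complete first correction to this interference is about $80\%$ [9], compared with $11\%$ from (4.3). For the total rate alone, the fixed-order result [9] remains the more precise one. The cascade adds the all-order behaviour and the distribution of the logarithms over final states.

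## 5 Conclusions

We have extended the NLO+PS description of $h\to b\bar b$ in SMEFT so that the $C_{HG}$ term includes all bottom-mass double logarithms, for gluon-inclusive observables built from the $b$ quarks. The logarithms are generated by two non-crossing ladders of partons whose flavour differs between the interfering amplitudes. Soft gluons supply a Sudakov factor fixed by the area between the ladders. The resulting cascade can be added to the generator of [1] as one weighted sample.

Its closed-form solution for the total rate explains the four-loop coefficient of [9] and determines the leading logarithm at every higher order. Natural next steps are to implement the algorithm, to generate the matched gluons explicitly so that event shapes are covered, and to include single logarithms and the running coupling.

## A Solution for the total rate

Let $\lambda=\bar\alpha C_A/2$. Let $W(\eta_F,\xi_F)$ be the sum over rung configurations with weight $\lambda^ne^{-\gamma|D|}$. Then

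$$
\Gamma_b=2N\int_\Delta W=2N\int\frac{d\omega}{2\pi i}\,\frac{e^{\omega L}}{\omega}\,G(\omega),\qquad
G=\int_0^\infty d\eta_F\,d\xi_F\,e^{-\omega(\eta_F+\xi_F)}\,W .
\tag{A.1}
$$

At fixed $\xi$, the region $D$ is an interval in $\eta$, whose width we call $u$. Its lower end is the $\eta$ of the latest side-1 rung, or zero. Its upper end is the $\eta$ of the next side-2 rung, or $\eta_F$.

Let $f(u)$ be the total weight of everything at larger $\xi$. We assign the factor $e^{-\omega\eta_F}$ piecewise, as the upper end advances. Integrating over the distance in $\xi$ to the next event gives $1/(\omega+\gamma u)$. That event is one of three:

- the closing, with weight 1;
- a side-1 rung anywhere in the interval, which raises its lower end;
- a side-2 rung, after which the upper end advances by any $u'>0$.

Therefore

$$
(\omega+\gamma u)f(u)=1+\lambda\int_0^uf(u')\,du'+\lambda I(u),\qquad
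I(u)=\int_0^\infty du'\,e^{-\omega u'}f(u+u'),
\tag{A.2}
$$

and $G=I(0)$.

Set $h=(\omega+\gamma u)f$. Since $I'=\omega I-f$, differentiating (A.2) gives $h'=\lambda\omega I$ and then $h''=\omega h'-\lambda\omega f$. In the variable $z=\omega(\omega+\gamma u)/\gamma$ this is Kummer's equation,

$$
z\,h_{zz}-z\,h_z+\nu h=0,\qquad \nu=\lambda/\gamma .
\tag{A.3}
$$

At each order in $\alpha_s$ the function $f$ is a polynomial in $u$. This excludes the solution growing as $e^z$, so $h\propto U(-\nu,0,z)$.

At $u=0$ we have $z=\omega^2/\gamma$, $h=1+\lambda G$ and $h_z=\lambda G$. Hence $\lambda G=U'/(U-U')$. The identities [18]

$$
U'(a,b,z)=-a\,U(a+1,b+1,z),\qquad U(a,b,z)-U'(a,b,z)=U(a,b+1,z)
$$

give (4.1). The expansion $U(a,1,z)\sim z^{-a}\sum_n(a)_n^2(-z)^{-n}/n!$ then gives (4.2).

**A second evaluation.** Expand $e^{-\gamma|D|}$ into points of weight $-\gamma$ placed in $D$. Any $n$ points in the rectangle define a permutation $\pi$, by listing their $\eta$ ranks in order of increasing $\xi$. Each permutation occupies the volume $(\eta_F\xi_F)^n/n!^2$, whose integral over $\Delta$ is $L^{2n+2}/(2n+2)!$.

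By (2.12), a point may be a side-1 rung exactly when it is a right-to-left minimum of $\pi$. It may be a side-2 rung exactly when it is a left-to-right maximum. Let $e_k\in\{0,1,2\}$ count how many of these two properties the $k$th point has. Then

$$
d_n=\sum_{\pi\in S_n}\prod_{k=1}^n\Big(\frac{C_A}{2}\,e_k-C_F\Big).
\tag{A.4}
$$

Related record statistics were linked to hypergeometric ratios in [17]. With $\kappa=C_A-C_F$ and $\delta=C_A/2-C_F$, direct enumeration gives

$$
d_1=\kappa,\qquad d_2=\kappa^2+\delta^2,\qquad d_3=\kappa^3+2\kappa\delta^2+2\delta^3-C_F\delta^2,
\tag{A.5}
$$

in agreement with (4.2). The form factor has $2\kappa^2$ in place of $d_2$.

## B One resolved gluon

Consider the final state with three gluons and no $b$ quarks, keeping only Abelian virtual corrections. Measure $\eta$ and $\xi$ in units of $L$. Put the soft gluon at $(\eta,\xi)$, and define $\zeta=1-\eta-\xi$ and $x=\gamma L^2$.

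Relative to the eikonal density $2\bar\alpha C_A$, a matched gluon has weight $1$ outside $D$ and $1/2$ inside. A rung has weight $1/4$ on each side. Write $F=(\eta+p,\xi+q)$ when the gluon lies inside the rectangle. Using (2.13), the rate divided by $-NL^2$ and by the eikonal density is

$$
R=2\int_\Delta e^{-x\eta_F\xi_F}
+\int_{\substack{p,q>0\\p+q<\zeta}}dp\,dq\;e^{-x\eta_F\xi_F}\left[\tfrac12e^{x\eta q}+\tfrac12e^{x\xi p}-1\right]
=1-\frac{x}{12}\left(1-\zeta^3+\zeta^4\right)+O(x^2).
\tag{B.1}
$$

The spinor structure (2.5) allows only one gluon helicity in a rung, namely that of the hard gluons. At $x=0$ the two helicities of the soft gluon therefore have weights $1\pm\zeta^2/2$. Both these weights and (B.1) agree with the one- and two-loop results of [13] for the crossed process $gg\to hg$. The term proportional to $\zeta^3-\zeta^4$ tests the staircase shape of $D$ directly.
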